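\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ep}{E_{\rm p}}
\newcommand{\Ef}{E_{\rm fl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\textbf{Unconditional Relaxation and Its Failure for the Three-Dimensional Navier-Stokes-Vlasov System}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
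We study the large-time behavior of arbitrarily large finite-energy weak solutions to the inhomogeneous Navier-Stokes-Vlasov system in three dimensions. Vacuum and density-dependent drag are allowed, and no bound on the particle density is assumed. In a bounded domain whose wall absorbs or slows down the particles, however weakly, every solution becomes monokinetic and its energy is $O(t^{-1})$. With gravity and a partly absorbing wall, mass and energy decay exponentially. In the whole space, the fluid comes to rest and the local energy of the particles decays in time average. Without walls, we also give two counterexamples with monokinetic data. For the Vlasov-Stokes system, an explicit finite-energy solution carried by a shrinking sphere never stops. For the pressureless Euler-Navier-Stokes system on the torus, there are global smooth solutions whose energy is bounded below by any prescribed negative power of time.
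\end{abstract}

\section{Introduction}

A thin spray is a cloud of droplets which interact only through the viscous fluid around them \cite{ORourke,Williams}. Friction and viscosity both dissipate energy, so one expects all droplets to end up with the same velocity. This is called monokinetic behavior.

We consider the inhomogeneous Navier-Stokes-Vlasov system in an open set $\Omega\subseteq\R^3$:
\begin{equation}\label{NSV}
\left\{
\begin{aligned}
&\rho_t+\dv_x(\rho u)=0,\\
&(\rho u)_t+\dv_x(\rho u\otimes u)+\nabla_xP=\mu\Delta_xu-\int_{\R^3}\kappa\rho^\alpha(u-v)f\dd v,\\
&\dv_xu=0,\\
&f_t+v\cdot\nabla_xf+\dv_v\big((\kappa\rho^\alpha(u-v)-ge_3)f\big)=0.
\end{aligned}
\right.
\end{equation}
The fluid has density $\rho\geq0$, velocity $u$ and pressure $P$, and $f(t,x,v)\geq0$ is the distribution of the particles. The constants are the viscosity $\mu>0$, the drag coefficient $\kappa>0$, an exponent $\alpha\geq0$ (with $\rho^0:=1$), and the gravity $g\geq0$ acting on the particles. The initial data are denoted by $(\rho_0,u_0,f_0)$.

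On $\partial\Omega$ the fluid satisfies $u=0$. A particle which hits the wall at $x$ with velocity $v$ is sent back according to a Borel kernel $\cR(x,v;{\rm d}v')$ of total mass at most one, supported in $\{|v'|\leq|v|\}$. We call the wall \emph{lossy} if
\begin{equation}\label{lossy}
\int|v'|\,\cR(x,v;{\rm d}v')\leq\beta|v|\qquad\text{for some constant }\beta\in[0,1).
\end{equation}
Examples are the absorbing wall $\cR=0$, specular reflection with any positive probability of deposition, and mass-preserving rebounds which reduce the speed by a fixed factor.

Global weak solutions with large data have been constructed for several versions of \eqref{NSV}, see \cite{Hamdache,BDGM,BGM,WangYu}. Much less is known about their large-time behavior. Concentration in velocity was studied by Jabin \cite{Jabin} for a different coupling. Choi and Kwon \cite{ChoiKwon} proved exponential decay on $\T^3$, assuming that the particle density stays bounded in $L^{3/2}$. Han-Kwan, Moussa and Moyano \cite{HMM} verified this assumption for small data. Their method was carried over to $\R^3$ by Han-Kwan \cite{HK}, to bounded domains with absorbing walls by Ertzbischoff, Han-Kwan and Moussa \cite{EHM}, and to the half-space with gravity by Ertzbischoff \cite{Er}. All of these results require small data.

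For fluids with vacuum, Li, Shou and Zhang \cite{LSZ} proved exponential stability in $\R^3$ when $\alpha=0$, $\rho_0\in L^{3/2}\cap L^\infty$, and the energy is small compared with the viscosity. They raised the case $\alpha>0$, in which their bound on the particle density would need $\rho$ to be Lipschitz and bounded below. Large data were treated in two dimensions by Danchin and Shou \cite{DS}, who obtained algebraic decay on $\T^2$ from the linear growth of the entropy and Trudinger's inequality. That inequality is not available in three dimensions, and to our knowledge no relaxation theorem for general large solutions of \eqref{NSV} has been proved there.

Our aim is to find out whether dissipation alone forces monokinetic behavior in three dimensions. We prove that it does when the spray is confined by lossy walls. We then show that it need not do so without walls, at least when $f$ is allowed to be a measure.

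\vspace{2mm}
\noindent\textbf{Notations.}
We write $\la f,\varphi\ra=\int\varphi f\dd v\dd x$ and $n_f=\int f\dd v$, also when $f$ is a measure. The space $D^1_{0,\sigma}$ is the completion of the solenoidal fields in $C_c^\infty(\Omega)$ for the norm $\|\nabla\cdot\|_{L^2}$, and $W_1$ is the $1$-Wasserstein distance. The particle mass, the energy and the dissipation are
\begin{gather*}
M:=\la f,1\ra,\qquad E:=\Ef+\Ep,\qquad \Ef:=\frac12\int_\Omega\rho|u|^2\dd x,\qquad \Ep:=\frac12\la f,|v|^2\ra,\\
D:=\mu\|\nabla u\|_{L^2}^2+\la f,\kappa\rho^\alpha|u-v|^2\ra,
\end{gather*}
and $M_0$, $E_0$ are the initial values of $M$, $E$. We set
\[
b:=\kappa\rho^\alpha(u-v),\qquad \bar\kappa:=\kappa\max\{1,\|\rho_0\|_{L^\infty}\}^\alpha,\qquad \cR\varphi(x,v):=\int\varphi(x,v')\,\cR(x,v;{\rm d}v').
\]
Whenever $\rho\leq\|\rho_0\|_{L^\infty}$, we have
\begin{equation}\label{CS}
\la f,|v|\ra\leq\sqrt{2ME},\qquad \la f,|b|^2\ra\leq\bar\kappa D,\qquad \la f,|b|\ra\leq\sqrt{\bar\kappa MD}.
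\end{equation}

\begin{definition}\label{def}
Let $0\leq\rho_0\in L^\infty$ and $M_0+E_0<\infty$. We call $(\rho,u,f)$ a finite-energy weak solution of \eqref{NSV} if the following holds for some set $\cT\subset[0,\infty)$ of full measure containing $0$.
\begin{itemize}
\item[{\rm(1)}] We have $\rho\geq0$, $\|\rho(t)\|_{L^p}\leq\|\rho_0\|_{L^p}$ for $p\in\{\frac32,\infty\}$, and $u\in L^2_{\rm loc}([0,\infty);D^1_{0,\sigma})$. The $f(t)$ form a measurable family of nonnegative measures on $\Omega\times\R^3$. Either $n_f(t)\in L^1$, or $\alpha=0$ and $u(t)$ is continuous, so that $b$ is defined $f$-almost everywhere. On bounded time intervals, $M$ and $E$ are bounded and $D$ is integrable.
\item[{\rm(2)}] The fluid equations hold, with their initial data, in the sense of distributions.
\item[{\rm(3)}] There is a measure $\gamma\geq0$ on $(0,\infty)\times\partial\Omega\times\R^3$, the outgoing flux, such that $(1+|v|)\gamma$ is finite on bounded time intervals and
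\begin{equation}\label{green}
\la f(t),\varphi\ra+\int_{(s,t]}(\varphi-\cR\varphi)\dd\gamma=\la f(s),\varphi\ra+\int_s^t\la f,v\cdot\nabla_x\varphi+(b-ge_3)\cdot\nabla_v\varphi\ra\dd\tau
\end{equation}
for all $\varphi\in C_c^1(\R^3\times\R^3)$ and $s<t$ in $\cT$.
\item[{\rm(4)}] For $s<t$ in $\cT$,
\begin{equation}\label{energy}
E(t)+\int_s^tD\dd\tau\leq E(s)-g\int_s^t\la f,v_3\ra\dd\tau.
\end{equation}
\end{itemize}
\end{definition}

Limits as $t\to\infty$ are taken along $\cT$. The class contains the solutions of \cite{LSZ}. It also contains all weak solutions in the sense of \cite{EHM}. Indeed, these have a nonnegative trace satisfying Green's formula \eqref{green} with $\cR=0$ (see \cite{Mischler,EHM}), and the condition on $\gamma$ follows from Fatou's lemma by testing with cut-offs of $\sqrt{1+|v|^2}$. We do not discuss existence further: the first three theorems apply to every solution, however it was obtained.

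We say that $\Omega$ has \emph{finite horizon} if there are $L,\delta>0$ such that every segment of length $L$ contains a point at distance at least $\delta$ from $\Omega$. Every bounded open set has this property. Our main result reads as follows.

\begin{theorem}\label{main1}
Let $g=0$ and $\alpha\geq0$. Assume that $\Omega$ has finite horizon and that the wall is lossy. Then every finite-energy weak solution satisfies, for a.e. $t>0$,
\begin{equation}\label{rate}
E(t)\leq C\,\frac{\bar\kappa M_0}{t}+\frac{4t_*^2E_0}{t^2},\qquad t_*:=\max\Big\{\frac{4L^2\|\rho_0\|_{L^\infty}}{\mu},\frac2{\bar\kappa}\Big\},
\end{equation}
where $C$ depends only on $L$, $\delta$ and $\beta$. In particular,
\[
\|\sqrt\rho u(t)\|_{L^2}+W_1\big(f(t),n_f(t)\otimes\delta_{v=0}\big)=O(t^{-\frac12}).
\]
\end{theorem}

\begin{remark}
We compare Theorem {\rm\ref{main1}} with earlier work.
\begin{itemize}
\item For $\rho\equiv1$ and $\cR=0$, it gives the monokinetic behavior of {\rm\cite{EHM}} for all Leray solutions. No smallness, regularity or higher moment is needed. The rate is algebraic rather than exponential, and we do not claim that $n_f(t)$ has a limit.
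\item The exponent in \eqref{rate} does not deteriorate with the mass, unlike the one on $\T^2$ in {\rm\cite{DS}}. The leading term depends neither on $E_0$ nor on $\mu$.
\item The drag $\kappa\rho^\alpha(u-v)$ proposed in {\rm\cite{LSZ}} is covered for densities which are only bounded and may vanish.
\item A bound which depends on $f_0$ only through its mass and energy cannot be exponential. By Proposition {\rm\ref{proplower}}, it cannot decay faster than $t^{-4}$.
\end{itemize}
\end{remark}

Gravity restores an exponential rate, again for data of any size. We write
\[
H:=E+g\la f,x_3\ra.
\]

\begin{theorem}\label{main2}
Let $g>0$ and $\alpha\geq0$. Let $\Omega$ be the half-space $\{x_3>0\}$ or a bounded open subset of it. Assume that $\cR1\leq\beta<1$ and $H(0)<\infty$. Then every finite-energy weak solution satisfies
\begin{equation}\label{deposit}
\int_0^\infty M(t)\dd t<\infty,\qquad tM(t)\to0\quad\text{as }t\to\infty.
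\end{equation}
If $\Omega$ is bounded, then for $t\in\cT$,
\begin{equation}\label{exprate}
M(t)+H(t)\leq e^{1-\lambda t}\big(M_0+H(0)\big),
\end{equation}
where $\lambda>0$ depends only on $\Omega$, $\beta$, $g$, $\bar\kappa$ and $\|\rho_0\|_{L^\infty}/\mu$.
\end{theorem}

Thus all particles are eventually deposited, which was known for small data in the half-space \cite{Er}. We turn to the whole-space setting of \cite{LSZ}, where relaxation holds locally.

\begin{theorem}\label{main3}
Let $\Omega=\R^3$, $g=0$, $\alpha\geq0$ and $\rho_0\in L^{\frac32}\cap L^\infty$. Every finite-energy weak solution satisfies $\|\sqrt\rho u(t)\|_{L^2}\to0$ as $t\to\infty$, and for all $R,T>0$,
\begin{equation}\label{local}
\frac1T\int_0^T\la f,|v|^2\mathbf 1_{|x|\leq R}\ra\dd t\leq R\sqrt{M_0E_0}\,\Big(\frac8T+3\sqrt{\frac{\bar\kappa}T}\Big).
\end{equation}
The left-hand side tends to zero also when $R=K\sqrt T$ with $K$ fixed. If $\la f(t),|x|^2\ra\leq C(1+t)$ for some $C$, then $E(t)\to0$.
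\end{theorem}

Energy can therefore persist only if particles carry it to infinity. The next theorem shows that this happens. It concerns the case $\rho\equiv0$, in which \eqref{NSV} is the Vlasov-Stokes system (compare \cite{Hofer}).

\begin{theorem}\label{main4}
Let $\Omega=\R^3$, $\alpha=g=0$ and $\rho_0=0$. Given $m,r_0>0$ and $U\in\R^3$, let $n_0$ be the uniform measure of mass $m$ on the sphere with radius $r_0$ and center $-\frac{6\pi\mu r_0}{\kappa^2m}U$. Let $f_0=n_0\otimes\delta_{v=U-\kappa x}$. Then there is a finite-energy weak solution, with equality in \eqref{energy} and with $u$ Lipschitz on $[0,T]\times\R^3$ for every $T$, whose particles move along
\begin{equation}\label{traj}
X(t,x)=tU+e^{-\kappa t}x.
\end{equation}
In particular, $E(t)\to\frac m2|U|^2$ as $t\to\infty$.
\end{theorem}

A weaker form of this effect occurs for smooth densities and a fluid with inertia. For $\rho\equiv1$, $g=0$ and $f=n(t,x)\delta_{v=w(t,x)}$, system \eqref{NSV} reduces to the pressureless Euler-Navier-Stokes system
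\begin{equation}\label{ENS}
\left\{
\begin{aligned}
&n_t+\dv(nw)=0,\qquad w_t+w\cdot\nabla w=\kappa(u-w),\\
&u_t+u\cdot\nabla u+\nabla P=\mu\Delta u+\kappa n(w-u),\qquad\dv u=0.
\end{aligned}
\right.
\end{equation}
We pose it on $\T^3=\R^3/\mathbb Z^3$. Exponential alignment for systems of this type is known near equilibrium or under a-priori bounds on the density, see \cite{HKK,ChoiKwon2}. When the total momentum vanishes, $E$ is the energy relative to the aligned state.

\begin{theorem}\label{main5}
Let $M_0,\varepsilon>0$. System \eqref{ENS} on $\T^3$ has global $C^\infty$ solutions with particle mass $M_0$, zero total momentum, $u_0=0$ and $\|w_0\|_{L^\infty}\leq\varepsilon$, such that
\[
E(t)\geq c(1+t)^{-p}\qquad\text{for all }t\geq0,
\]
with $c>0$. One can achieve either of the following:
\begin{itemize}
\item[{\rm(i)}] $n_0\equiv M_0$, with some finite $p$;
\item[{\rm(ii)}] $p=8\pi\mu/(\kappa M_0)$, with some smooth $n_0\geq0$.
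\end{itemize}
\end{theorem}

\begin{remark}
The scope of the two examples is as follows.
\begin{itemize}
\item Mass and energy can be arbitrarily small in both. Their smallness alone therefore gives neither relaxation in $\R^3$ nor an exponential rate in $\T^3$. For large mass, the exponent in Theorem {\rm\ref{main5}(ii)} is arbitrarily small.
\item In both examples $f$ is a singular measure on phase space. We do not decide whether, for $\alpha=0$, the total energy relaxes for every large \emph{bounded} $f_0$ in $\R^3$, in $\T^3$, or with purely specular walls. Theorem {\rm\ref{main4}} shows that in $\R^3$ this cannot follow from the properties in Definition {\rm\ref{def}} alone.
\end{itemize}
\end{remark}

Let us describe the ideas of the proofs. The works quoted above rest on an inequality $E\leq CD$ at each fixed time, with $C$ depending on the concentration of $n_f$. Some such dependence is unavoidable, because a cloud of radius $r$ moving at unit speed dissipates only $O(\mu r)$. We give up control of $n_f$ and use instead that $D$ bounds the mean square of the \emph{acceleration}. When the dissipation is small, the particles move almost on straight lines. The fast ones must then hit the wall, where they lose speed. This leads to the time-integrated inequality
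\begin{equation}\label{coercive}
2\int_s^tE\dd\tau\leq\theta\int_s^tD\dd\tau+A\sqrt{2M_0E(s)}+A\sqrt{\bar\kappa M_0}\int_s^t\sqrt D\dd\tau,
\end{equation}
whose constants $\theta$ and $A$ do not depend on $f$.

The multipliers behind \eqref{coercive} and \eqref{local} are of a classical kind. They are related to the escape functions of Morawetz, Ralston and Strauss \cite{MRS}, the exit-time weights used for collisionless gases by Bernou \cite{Bernou}, and the moment lemma of Lions and Perthame \cite{LP}. An exit condition was used for sprays, in a perturbative regime, by Glass, Han-Kwan and Moussa \cite{GHM}. What matters here is that the error caused by the drag is controlled by $\sqrt D$, whatever the regularity of $u$.

The examples exploit the small drag of a concentrated cloud. The force produced by a radial contraction is a gradient and is absorbed by the pressure, so a cloud can shrink like $e^{-\kappa t}$ without moving the fluid. If it shrinks to a point, the drag on its translation is integrable in time. If it shrinks to a line, the drag coefficient is of order $1/t$.

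Section \ref{seccond} derives decay rates from time-integrated inequalities such as \eqref{coercive}. Section \ref{secest} establishes these inequalities for all weak solutions. Theorems \ref{main1}--\ref{main5} are proved in Section \ref{secproofs}, and two auxiliary lemmas are given in the Appendix.

\section{Conditional large-time behavior}\label{seccond}

We first show that \eqref{coercive} is enough for algebraic decay.

\begin{proposition}\label{propalg}
Let $g=0$. Suppose that a finite-energy weak solution satisfies \eqref{coercive} for all $s<t$ in $\cT$, with constants $\theta,A\geq0$. Then for a.e. $t>0$,
\[
E(t)\leq\frac{8A^2\bar\kappa M_0}{t}+\frac{4t_*^2E_0}{t^2},\qquad t_*:=\max\Big\{4\theta,\frac2{\bar\kappa}\Big\}.
\]
\end{proposition}

\begin{proof}
For almost every $t$, all the times $2^kt$ with $k\in\mathbb Z$ belong to $\cT$, and we consider only such $t$. By \eqref{energy}, $E$ is nonincreasing on $\cT$ and $\int_t^{2t}D\dd\tau\leq E(t)$. Applying \eqref{coercive} on $[t,2t]$ gives
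\[
2tE(2t)\leq\theta E(t)+A\sqrt{M_0E(t)}\,\big(\sqrt2+\sqrt{\bar\kappa t}\big).
\]
Put $B:=8A^2\bar\kappa M_0$. For $t\geq t_*$, Young's inequality yields
\[
E(2t)\leq\frac18E(t)+A\sqrt{\frac{\bar\kappa M_0E(t)}t}\leq\frac14E(t)+\frac B{4t}.
\]
Hence $G(t):=t^2E(t)-Bt$ satisfies $G(2t)\leq G(t)$ for $t\geq t_*$. The bound $G(t)\leq4t_*^2E_0$ is obvious for $t\leq2t_*$, and it follows for larger $t$ by induction.
\end{proof}

For the exponential rate we use a standard integral inequality, see \cite{Komornik}.

\begin{lemma}\label{lemexp}
Let $Q\geq0$ be nonincreasing on $\cT$, and assume that $\int_s^\infty Q\dd t\leq\lambda^{-1}Q(s)$ for all $s\in\cT$. Then $Q(t)\leq e^{1-\lambda t}Q(0)$ for $t\in\cT$.
\end{lemma}

\begin{proof}
The function $F(s):=\int_s^\infty Q\dd t$ satisfies $F'\leq-\lambda F$, so $F(s)\leq\lambda^{-1}e^{-\lambda s}Q(0)$. For $t\geq\lambda^{-1}$, monotonicity gives $\lambda^{-1}Q(t)\leq F(t-\lambda^{-1})$. For smaller $t$ we use $Q(t)\leq Q(0)$.
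\end{proof}

\section{Uniform a-priori estimates}\label{secest}

In this section $(\rho,u,f)$ is any finite-energy weak solution, and $s<t$ belong to $\cT$. Lemma \ref{lemtest} allows us to use in \eqref{green} the multipliers below, which do not have compact support. Its hypotheses follow in each case from \eqref{CS} and the Cauchy-Schwarz inequality. If $\cR\varphi\leq\varphi$ on the wall, then the boundary term is nonnegative and
\begin{equation}\label{sub}
\la f(t),\varphi\ra\leq\la f(s),\varphi\ra+\int_s^t\la f,v\cdot\nabla_x\varphi+(b-ge_3)\cdot\nabla_v\varphi\ra\dd\tau.
\end{equation}
The choice $\varphi=1$ shows that $M$ is nonincreasing on $\cT$.

\subsection{The escape function}

Let $\Omega$ have finite horizon. Each line meets $\Omega$ in intervals of length at most $L$, so the one-dimensional Poincar\'e inequality gives
\begin{equation}\label{poincare}
2\Ef\leq\theta D,\qquad\theta:=L^2\|\rho_0\|_{L^\infty}/\mu.
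\end{equation}
To treat the particles, we construct a smooth substitute for the distance to the wall along a ray.

\begin{lemma}\label{lemescape}
There is a function $0\leq h\in C^1(\R^3\times\mathbb S^2)$, bounded together with its first derivatives in terms of $L$ and $\delta$, such that $\omega\cdot\nabla_xh(x,\omega)=-1$ for $x\in\Omega$.
\end{lemma}

\begin{proof}
Choose a smooth $\chi:\R^3\to[0,1]$ with $|\nabla\chi|\leq C/\delta$, which vanishes on $\Omega$ and equals $1$ where ${\rm dist}(x,\Omega)\geq\delta/2$. Define
\[
I(r,x,\omega):=\int_0^r\chi(x+r'\omega)\dd r',\qquad h(x,\omega):=\int_0^\infty e^{-I(r,x,\omega)}\dd r.
\]
Every segment of length $L+\delta$ contains a segment of length $\delta$ on which $\chi=1$. Hence $I\geq\delta\lfloor r/(L+\delta)\rfloor$. The derivatives of $I$ in $(x,\omega)$ are bounded by $C(r+r^2)/\delta$, which gives the stated regularity of $h$. Finally, $\omega\cdot\nabla_xI=\partial_rI-\chi(x)$, and therefore $\omega\cdot\nabla_xh=-1+\chi(x)h$.
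\end{proof}

\begin{proposition}\label{propvirial}
Assume that $\Omega$ has finite horizon and that \eqref{lossy} holds. There is $A=A(L,\delta,\beta)$ such that
\begin{equation}\label{virial}
2\int_s^t\Ep\dd\tau\leq A\la f(s),|v|\ra+A\int_s^t\la f,|b|+g\ra\dd\tau.
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
\varphi(x,v):=|v|\Big(h\Big(x,\frac v{|v|}\Big)+\Lambda\Big),\qquad\Lambda:=\frac{\beta\|h\|_{L^\infty}}{1-\beta},
\]
with $\varphi(x,0)=0$. Then $\varphi\geq0$, and $v\cdot\nabla_x\varphi=-|v|^2$ for $x\in\Omega$. On the wall, \eqref{lossy} gives
\begin{equation}\label{wallsign}
\cR\varphi\leq\beta(\|h\|_{L^\infty}+\Lambda)|v|=\Lambda|v|\leq\varphi.
\end{equation}
Since $\varphi$ need not be differentiable at $v=0$, we use $\varphi_\eta:=\varphi|v|/(|v|+\eta)$ with $\eta>0$. This function is $C^1$, and for some $A=A(L,\delta,\beta)$ independent of $\eta$,
\[
|\varphi_\eta|+|\nabla_x\varphi_\eta|\leq A|v|,\qquad|\nabla_v\varphi_\eta|\leq A.
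\]
Using $\varphi_\eta$ in \eqref{green} and discarding $\la f(t),\varphi_\eta\ra\geq0$, we obtain
\[
\int_{(s,t]}(\varphi_\eta-\cR\varphi_\eta)\dd\gamma+\int_s^t\Big\la f,\frac{|v|^3}{|v|+\eta}\Big\ra\dd\tau\leq A\la f(s),|v|\ra+A\int_s^t\la f,|b|+g\ra\dd\tau.
\]
We let $\eta\to0$ by dominated convergence. The limit of the boundary term is nonnegative by \eqref{wallsign}, and \eqref{virial} follows.
\end{proof}

\subsection{The effect of gravity}

A particle can stay aloft only if the drag balances its weight, and this costs a fixed amount of energy per unit time. The next lemma makes this precise.

\begin{lemma}\label{lemgravity}
Under the assumptions of Theorem {\rm\ref{main2}}, we have
\begin{equation}\label{Hineq}
H(t)+\int_s^tD\dd\tau\leq H(s).
\end{equation}
Moreover, with $K:=2/(1-\beta)$,
\begin{equation}\label{massint}
\int_s^\infty M\dd\tau\leq\frac{2K}g\sqrt{2M(s)H(s)}+\frac{K^2\bar\kappa}{g^2}H(s).
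\end{equation}
\end{lemma}

\begin{proof}
The function $R\arctan(x_3/R)$ is nonnegative on $\overline\Omega$ and independent of $v$, so \eqref{sub} applies to it. Letting $R\to\infty$ gives
\[
\la f(t),x_3\ra\leq\la f(s),x_3\ra+\int_s^t\la f,v_3\ra\dd\tau.
\]
We multiply by $g$ and add \eqref{energy} to obtain \eqref{Hineq}.

For $\eta>0$, put
\[
\ell:=\sqrt{\eta+|v|^2+2gx_3},\qquad\varphi:=(K-1)\ell+v_3.
\]
This multiplier is admissible, because $\la f,\ell^2\ra\leq\eta M+2H$ and $x_3$ is bounded on $\partial\Omega$. We have $0\leq(K-2)\ell\leq\varphi\leq K\ell$. A rebound does not increase $\ell$, and so
\[
\cR\varphi\leq\beta K\ell=(K-2)\ell\leq\varphi.
\]
Since $v\cdot\nabla_x\ell=g\partial_{v_3}\ell$ and $|\nabla_v\ell|\leq1$,
\[
v\cdot\nabla_x\varphi+(b-ge_3)\cdot\nabla_v\varphi\leq-g+K|b|\leq-\frac g2+\frac{K^2}{2g}|b|^2.
\]
It follows from \eqref{sub} and \eqref{CS} that
\[
\frac g2\int_s^tM\dd\tau\leq K\sqrt{M(s)\big(\eta M(s)+2H(s)\big)}+\frac{K^2\bar\kappa}{2g}\int_s^tD\dd\tau.
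\]
Now use \eqref{Hineq} and let $\eta\to0$, $t\to\infty$.
\end{proof}

\subsection{Estimates in the whole space}

\begin{lemma}\label{lemwhole}
Let $\Omega=\R^3$ and $g=0$. Then
\begin{equation}\label{slow}
|\Ep(t)-\Ep(s)|\leq\sqrt{2\bar\kappa E_0}\int_s^t\sqrt D\dd\tau,
\end{equation}
and for all $R,T>0$,
\begin{equation}\label{morawetz}
\frac1{2\sqrt2R}\int_0^T\la f,|v|^2\mathbf 1_{|x|\leq R}\ra\dd t\leq2\sqrt{2M_0E_0}+\sqrt{\bar\kappa M_0}\int_0^T\sqrt D\dd t.
\end{equation}
\end{lemma}

\begin{proof}
There is no boundary term in \eqref{green}. The functions $k^2(\sqrt{1+|v|^2/k^2}-1)$ increase to $|v|^2/2$ as $k\to\infty$, and their gradients are bounded by $|v|$. Using them in \eqref{green}, together with $\la f,|v||b|\ra\leq\sqrt{2\bar\kappa E_0D}$, gives \eqref{slow}.

Next, take $\varphi=v\cdot x/\sqrt{R^2+|x|^2}$. Then $|\varphi|\leq|v|$, $|\nabla_v\varphi|\leq1$ and
\[
v\cdot\nabla_x\varphi\geq\frac{R^2|v|^2}{(R^2+|x|^2)^{3/2}}\geq\frac{|v|^2}{2\sqrt2R}\mathbf 1_{|x|\leq R}.
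\]
Thus \eqref{morawetz} follows from \eqref{green} and \eqref{CS} for $T\in\cT$, and for all $T$ by continuity.
\end{proof}

\subsection{A lower bound}

The following estimate shows that an algebraic rate in Theorem \ref{main1} cannot be avoided.

\begin{proposition}\label{proplower}
Let $g=0$, and fix $\Omega$, $\rho_0$ and $M_0>0$. For every large $T$ there is $0\leq f_0\in C_c^\infty(\Omega\times\R^3)$, with mass $M_0$ and energy at most $1$, such that every finite-energy weak solution with data $(\rho_0,0,f_0)$ satisfies
\[
E(t)\geq c\,M_0^3\mu^{-2}T^{-4}\qquad\text{for a.e. }t\leq T,
\]
where $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
We may assume that $0\in\Omega$. Fix a solenoidal field $\phi\in C_c^\infty(B_2)$ equal to $e_1$ on $B_1$. For a small absolute constant $\eta>0$, set
\[
r:=\frac{\eta^2M_0}{\mu T},\qquad V:=\frac{\eta r}T,\qquad\phi_r(x):=\phi(x/r).
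\]
Choose $f_0$ with mass $M_0$ and support in $\{|x|<r,\ |v-Ve_1|<V/2\}$, so that $E_0\leq2M_0V^2$. For large $T$ we have $B_{2r}\subset\Omega$, $E_0\leq1$ and $\|\rho_0\|_{L^\infty}r^3\leq M_0$.

The local momentum $\Pi(t):=\int\rho u\cdot\phi_r\dd x+\la f,v\cdot\phi_r\ra$ satisfies $\Pi(0)\geq M_0V/2$. The drag cancels when we add the two weak formulations. Hence, for a.e. $t\leq T$,
\begin{align*}
|\Pi(t)-\Pi(0)|&\leq\int_0^T\big(2E\|\nabla\phi_r\|_{L^\infty}+\mu\|\nabla u\|_{L^2}\|\nabla\phi_r\|_{L^2}\big)\dd\tau\\
&\leq C\Big(\frac{TE_0}r+\sqrt{\mu rTE_0}\Big)\leq C\eta M_0V.
\end{align*}
For small $\eta$ this gives $\Pi(t)\geq M_0V/4$. On the other hand, $\Pi(t)\leq C\sqrt{M_0E(t)}$ by the Cauchy-Schwarz inequality. Therefore $E(t)\geq cM_0V^2$.
\end{proof}

\section{Proofs of main results}\label{secproofs}

\subsection{Relaxation}

\begin{proof}[Proof of Theorem {\rm\ref{main1}}]
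Add the time integral of \eqref{poincare} to \eqref{virial}, and use \eqref{CS} with $M\leq M_0$. The result is \eqref{coercive}, so Proposition \ref{propalg} gives \eqref{rate}. The map $(x,v)\mapsto(x,0)$ transports $f$ to $n_f\otimes\delta_{v=0}$. Hence
\[
W_1(f,n_f\otimes\delta_{v=0})\leq\la f,|v|\ra\leq\sqrt{2M_0E},
\]
which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main2}}]
By \eqref{massint}, $M$ is integrable. It is also nonincreasing, so $tM(t)\leq2\int_{t/2}^\infty M\dd\tau\to0$. This proves \eqref{deposit}.

Let $\Omega$ be bounded and put $Q:=M+H$, which is nonincreasing on $\cT$. Below, $C$ depends only on the quantities listed in the theorem. Lemma \ref{lemgravity} gives
\[
\int_s^\infty(M+D)\dd\tau\leq CQ(s).
\]
By \eqref{poincare}, \eqref{CS} and the boundedness of $\Omega$,
\[
\Ef+g\la f,x_3\ra+\la f,|b|+g\ra\leq C(M+D),\qquad\la f(s),|v|\ra\leq Q(s).
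\]
The assumption $\cR1\leq\beta$ implies \eqref{lossy}. Thus Proposition \ref{propvirial} applies and yields $\int_s^\infty\Ep\dd\tau\leq CQ(s)$. Altogether $\int_s^\infty Q\dd\tau\leq CQ(s)$, and \eqref{exprate} follows from Lemma \ref{lemexp}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main3}}]
As in \cite{LSZ}, the H\"older and Sobolev inequalities give $\Ef\leq C\mu^{-1}\|\rho_0\|_{L^{3/2}}D$. By \eqref{energy},
\[
\Ef(t)\leq\Ef(s)+|\Ep(t)-\Ep(s)|\qquad\text{for }s<t\text{ in }\cT.
\]
We average over $s\in(t-1,t)$ and use \eqref{slow} to get
\[
\Ef(t)\leq C\mu^{-1}\|\rho_0\|_{L^{3/2}}\int_{t-1}^tD\dd\tau+\Big(2\bar\kappa E_0\int_{t-1}^tD\dd\tau\Big)^{\frac12}.
\]
This tends to zero because $\int_0^\infty D\dd\tau\leq E_0$.

The same bound gives $\int_0^T\sqrt D\dd t\leq\sqrt{TE_0}$, so \eqref{morawetz} implies \eqref{local}. Splitting the integral at a large fixed time shows in addition that
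\begin{equation}\label{littleo}
\int_0^T\sqrt D\dd t=o(\sqrt T).
\end{equation}
Together with \eqref{morawetz}, this proves the statement for $R=K\sqrt T$.

Finally, suppose that $\la f(t),|x|^2\ra\leq C(1+t)$. Then $\varphi=x\cdot v$ is admissible in \eqref{green}, and by \eqref{CS} and \eqref{littleo},
\[
2\int_0^T\Ep\dd t\leq C\sqrt{1+T}\Big(1+\int_0^T\sqrt D\dd t\Big)=o(T).
\]
Since $\Ef$ is integrable and $E$ is nonincreasing, we conclude that $E(t)\to0$.
\end{proof}

\subsection{Failure of relaxation}

\begin{proof}[Proof of Theorem {\rm\ref{main4}}]
Let $f(t)$ be the image of $n_0$ under $x\mapsto(X(t,x),\partial_tX(t,x))$, with $X$ given by \eqref{traj}. Put
\[
k:=\frac{6\pi\mu}{\kappa m},\qquad r(t):=r_0e^{-\kappa t},\qquad q(t):=tU-\frac k\kappa r(t)U.
\]
Then $n_f(t)=m\sigma_t$, where $\sigma_t$ is the uniform probability measure on the boundary of the ball $B_t:=B(q(t),r(t))$. The particle at $q+r\omega$, with $\omega\in\mathbb S^2$, has velocity
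\begin{equation}\label{shellv}
v=U-\kappa(q+r\omega-tU)=U+krU-\kappa r\omega.
\end{equation}
With the Stokes flow $(\mathsf u_r,\mathsf p_r)$ of Lemma \ref{lemstokes}, define
\[
u(t,x):=\mathsf u_{r(t)}(x-q(t)),\qquad P(t,x):=\mathsf p_{r(t)}(x-q(t))+\frac{\kappa^2m}{4\pi r(t)}\mathbf 1_{B_t}(x).
\]
The field $u$ is solenoidal, is Lipschitz on $[0,T]\times\R^3$, and equals $U$ on $\overline{B_t}$. Therefore
\[
\partial_t^2X=\kappa(U-\partial_tX)=\kappa\big(u(t,X)-\partial_tX\big)
\]
on the support of $n_0$, and $f$ satisfies \eqref{green}.

Since $\nabla\mathbf 1_{B_t}=-4\pi r^2\omega\,\sigma_t$, Lemma \ref{lemstokes} and \eqref{shellv} give
\[
-\mu\Delta u+\nabla P=(6\pi\mu rU-\kappa^2mr\omega)\sigma_t=\kappa m(v-U)\sigma_t=\kappa\int(v-u)f\dd v.
\]
This is the momentum equation with $\rho=0$.

It remains to check the energy balance. By \eqref{shellv} and Lemma \ref{lemstokes},
\[
E=\frac m2\big((1+kr)^2|U|^2+\kappa^2r^2\big),\qquad D=\kappa m\big(kr|U|^2+k^2r^2|U|^2+\kappa^2r^2\big).
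\]
As $r'=-\kappa r$, we find $E'+D=0$ and $E(t)\to\frac m2|U|^2$.
\end{proof}

\begin{remark}
The sphere can carry a smooth load. Suppose that $k|U|<\kappa$, and add to $n_0$ any smooth radial density supported in $\{|x|<r_0(1-k|U|/\kappa)\}$. If the added particles also follow \eqref{traj}, they stay inside $B_t$, where $u=U$. Their force is radial about the point $tU$, hence a gradient. The same $u$ therefore gives a solution, and the singular part of $n_0$ can be an arbitrarily small fraction of the mass.
\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{main5}}]
We look for a solution depending only on $t$ and $y=(x_1,x_2)\in\T^2$, of the form $u=(0,0,u_3)$ and $w=(w_h,w_3)$.

\vspace{1mm}
\noindent\emph{Step 1. The horizontal motion.}
Let $S:=(0,\frac12)\times\T$, $z:=y-(\frac14,0)$ and $0<r_0\leq\frac1{10}$. Choose a smooth nonincreasing function $\vartheta$ with $\vartheta=1$ on $[0,r_0]$ and $\vartheta=0$ on $[2r_0,\infty)$. On $S$, define
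\[
Z_t(z):=\big(1-(1-e^{-\kappa t})\vartheta(|z|)\big)z.
\]
The radial derivative of $|Z_t|$ is at least $e^{-\kappa t}$. Hence $Z_t$ is a smooth diffeomorphism of $S$, equal to the identity for $|z|\geq2r_0$. We extend it to $\T^2$ by the reflection $y_1\mapsto-y_1$.

In case (i) we take $n_0\equiv M_0$. In case (ii) we take $n_0\geq0$ smooth and even in $y_1$, such that on $S$ it is radial in $z$, is supported in $\{|z|<r_0\}$, and has mass $M_0/2$. Let $n(t)$ be the image of $n_0$ under $Z_t$, and let $w_h:=(\partial_tZ_t)\circ Z_t^{-1}$.

Since $\partial_t^2Z_t=-\kappa\partial_tZ_t$, the equations for $n$ and $w_h$ hold. The field $\kappa nw_h$ is smooth, is supported in two disjoint discs, and is radial in each of them. It is therefore the gradient of a smooth periodic function, which we take as $P$. The horizontal fluid equations are then satisfied.

\vspace{1mm}
\noindent\emph{Step 2. The vertical motion.}
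With $D_t:=\partial_t+w_h\cdot\nabla$, the remaining equations are
\begin{equation}\label{vertical}
\partial_tu_3-\mu\Delta u_3+\kappa nu_3=\kappa nw_3,\qquad D_tw_3+\kappa w_3=\kappa u_3.
\end{equation}
We prescribe $u_3=0$ and $w_3=\frac\varepsilon2\sin(2\pi y_1)$ at $t=0$, and we take $r_0$ so small that $\|w_0\|_{L^\infty}\leq\varepsilon$.

System \eqref{vertical} is linear with smooth coefficients. Solving its two equations alternately gives a convergent iteration on every bounded time interval, and hence a global smooth solution. Each step preserves oddness in $y_1$, so the iterates vanish on $\partial S$. By the maximum principle and the method of characteristics, each step also preserves nonnegativity on $S$. Thus
\[
u_3\geq0\quad\text{and}\quad w_3(t,Z_t)\geq e^{-\kappa t}w_3(0,\cdot)>0\qquad\text{on }S.
\]
The total momentum vanishes, because $nw_h$ is a gradient and $u_3$, $nw_3$ are odd.

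\vspace{1mm}
\noindent\emph{Step 3. A weighted momentum.}
The disc $K_t:=\{|z|\leq r_0e^{-\kappa t}\}$ is transported by $Z_t$ and carries a constant mass $m>0$. Put $\nu:=2\pi\mu/(\kappa m)$, and for $|z|\leq r_0$ define
\[
\Psi(t,z):=\frac1m\int_{|z'|\leq r_0}\log\frac{r_0}{\max\{|z|,e^{-\kappa t}|z'|\}}\,n_0(z')\dd z'.
\]
By Newton's theorem, $\Psi$ is the logarithmic potential of $n\mathbf 1_{K_t}/m$, so that
\begin{equation}\label{Psi1}
\mu\Delta\Psi=-\kappa\nu n\mathbf 1_{K_t}.
\end{equation}
The formula also shows that $\partial_t\Psi\geq0$ and $0\leq\Psi\leq\log(r_0/|z|)$, that $\Psi=\log(r_0/|z|)$ outside $K_t$, and that
\begin{equation}\label{Psi2}
D_t\Psi=\kappa,\qquad\kappa t\leq\Psi\leq\kappa t+C\qquad\text{on }K_t.
\end{equation}
Let $\zeta$ be either $0$ or $r_0(|z|-r_0)/(\mu t)$. In both cases $\zeta\leq0$ and $\partial_t\zeta\geq0$ for $|z|\leq r_0$. Set $\phi:=\Psi+\zeta$ for $|z|\leq r_0$, and $\phi:=0$ on the rest of $S$.

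For $t\geq\max\{r_0^2/\mu,1/\kappa\}$ we have $\phi\geq0$. Indeed, $|\zeta|\leq1-|z|/r_0$, which is at most $\log(r_0/|z|)$ and at most $\kappa t$. Moreover, $\phi$ is Lipschitz and vanishes on the circle $|z|=r_0$. The part of the measure $\Delta\phi$ carried by that circle is therefore nonnegative.

Consider
\[
J(t):=\int_Su_3\phi\dd y+\int_Snw_3(\phi+\nu\mathbf 1_{K_t})\dd y.
\]
By Step 2 and the Cauchy-Schwarz inequality,
\begin{equation}\label{JE}
0<J(t)\leq Ct\sqrt{E(t)}.
\end{equation}
Using \eqref{vertical} and then \eqref{Psi1}, we compute
\begin{equation}\label{Jprime}
\begin{aligned}
J'&=\int_Su_3\big(\partial_t\phi+\mu\Delta\phi+\kappa\nu n\mathbf 1_{K_t}\big)+\int_Snw_3\big(D_t\phi-\kappa\nu\mathbf 1_{K_t}\big)\dd y\\
&\geq\mu\int_{|z|<r_0}u_3\Delta\zeta\dd y+\int_Snw_3\big(D_t\phi-\kappa\nu\mathbf 1_{K_t}\big)\dd y.
\end{aligned}
\end{equation}

\vspace{1mm}
\noindent\emph{Step 4. The lower bounds.}
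First take $\zeta=0$. Outside $K_t$ we have $D_t\phi\geq0$, since $w_h$ points toward $z=0$. Hence \eqref{Psi2} and \eqref{Jprime} give
\[
J'\geq\kappa(1-\nu)\int_{K_t}nw_3\dd y\geq-\frac{(\nu-1)_+}tJ.
\]
By \eqref{JE}, it follows that $E(t)\geq ct^{-2\max\{1,\nu\}}$ for large $t$. This settles case (i). In case (ii) we have $2\nu=8\pi\mu/(\kappa M_0)$, so it also settles that case when $\nu\geq1$.

It remains to treat case (ii) with $\nu<1$. We take $\zeta=r_0(|z|-r_0)/(\mu t)$. Then
\[
\mu\Delta\zeta=\frac{r_0}{t|z|}\geq\frac1t\log\frac{r_0}{|z|}\geq\frac\phi t\qquad\text{for }|z|<r_0.
\]
The density $n$ now vanishes on $S\setminus K_t$, while on $K_t$ we have
\[
D_t\phi-\kappa\nu\geq\kappa(1-\nu)-Ce^{-\kappa t},\qquad\phi+\nu\leq\kappa t+C.
\]
For large $t$ the quotient of these two bounds lies in $[0,1/t]$, and \eqref{Jprime} yields
\[
J'\geq\frac{\kappa(1-\nu)-Ce^{-\kappa t}}{\kappa t+C}\,J=\Big(\frac{1-\nu}t+O(t^{-2})\Big)J.
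\]
Thus $J(t)\geq ct^{1-\nu}$, and $E(t)\geq ct^{-2\nu}$ by \eqref{JE}. Since $E$ is nonincreasing, in all cases we obtain $E(t)\geq c(1+t)^{-p}$ for every $t\geq0$.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

The first lemma justifies the multipliers used above.

\begin{lemma}\label{lemtest}
Let $s<t$ belong to $\cT$, and let $\varphi$ be $C^1$ near $\overline\Omega\times\R^3$. Assume that $\varphi$ is integrable for $f(s)$ and $f(t)$, that $|\varphi|\leq C(1+|v|)$ on $\partial\Omega\times\R^3$, and that
\[
\int_s^t\Big\la f,\ |v|\Big(\frac{|\varphi|}{1+|x|}+|\nabla_x\varphi|\Big)+(g+|b|)\Big(\frac{|\varphi|}{1+|v|}+|\nabla_v\varphi|\Big)\Big\ra\dd\tau<\infty.
\]
Then \eqref{green} holds for $\varphi$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and apply \eqref{green} to $\varphi_R:=\varphi\,\psi(x/R)\psi(v/R)$ with $R\geq1$. The gradients of the two cut-offs tend to zero pointwise and are bounded by $C/(1+|x|)$ and $C/(1+|v|)$, respectively. On the wall, $|\varphi_R|+|\cR\varphi_R|\leq C(1+|v|)$, because $\cR$ has mass at most one and does not increase the speed. Every term thus converges as $R\to\infty$, by dominated convergence.
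\end{proof}

The second lemma is Stokes' formula for the flow around a translating sphere.

\begin{lemma}\label{lemstokes}
Let $r>0$, $U\in\R^3$, $\omega=x/|x|$ and $U_\omega=(U\cdot\omega)\omega$. Set $(\mathsf u_r,\mathsf p_r)=(U,0)$ for $|x|\leq r$, and
\[
\mathsf u_r=\frac{3r}{4|x|}(U+U_\omega)+\frac{r^3}{4|x|^3}(U-3U_\omega),\qquad\mathsf p_r=\frac{3\mu r}{2|x|^2}\,U\cdot\omega\qquad\text{for }|x|>r.
\]
Then $\mathsf u_r$ is Lipschitz, belongs to $D^1_{0,\sigma}(\R^3)$, and satisfies
\[
-\mu\Delta\mathsf u_r+\nabla\mathsf p_r=6\pi\mu rU\sigma,\qquad\mu\|\nabla\mathsf u_r\|_{L^2}^2=6\pi\mu r|U|^2,
\]
where $\sigma$ is the uniform probability measure on $\{|x|=r\}$.
\end{lemma}

\begin{proof}
It is classical that the pair solves the homogeneous Stokes equations for $|x|>r$, with $\mathsf u_r=U$ on the sphere, see \cite[Section 4.9]{Batchelor}. Across the sphere, the radial derivative of $\mathsf u_r$ jumps by $-\frac3{2r}(U-U_\omega)$ and $\mathsf p_r$ jumps by $\frac{3\mu}{2r}U\cdot\omega$. Hence $-\mu\Delta\mathsf u_r+\nabla\mathsf p_r$ equals $\frac{3\mu}{2r}U$ times the surface measure $4\pi r^2\sigma$. Testing this identity with $\mathsf u_r$ gives the formula for the dissipation.
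\end{proof}

\end{document}
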